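\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{schauder}{Schauder's Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\KA}{\mathcal{K}_A}
\newcommand{\KB}{\mathcal{K}_B}

\begin{document}

\title[Perturbed Hammerstein equations via Schauder's Theorem]
{Non-trivial solutions of perturbed Hammerstein integral equations:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Infante, Pietramala and Tojo on
multiple nontrivial solutions of perturbed Hammerstein integral equations with
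sign-changing kernels. The topological part of the argument is a single
application of Schauder's Theorem to an explicit map, which is the same for
compression and for expansion. Neither the fixed point index nor the
Krein--Rutman Theorem is needed, and the eigenvalue criteria are obtained for
signed measures as well. A Neumann problem serves as an illustration.
\end{abstract}

\maketitle

\section{Introduction}

This note deals with nonzero solutions of the perturbed Hammerstein integral
equation
\begin{equation}\label{eq}
u(t)=\gamma(t)\alpha[u]+\delta(t)\beta[u]+\int_0^1k(t,s)g(s)f(s,u(s))\,ds,
\end{equation}
where the kernel $k$ may change sign and
\[
\alpha[u]=\int_0^1u(s)\,dA(s),\qquad \beta[u]=\int_0^1u(s)\,dB(s).
\]
Infante, Pietramala and Tojo~\cite{IPT} studied \eqref{eq} in connection with
the boundary value problem (BVP) of Neumann type
\[
u''(t)+h(t,u(t))=0,\quad u'(0)=\alpha[u],\quad u'(1)=\beta[u].
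\]
Their main result \cite[Theorem~2.12]{IPT} yields one, two or three nonzero
solutions when $f$ is alternately small and large on suitable ranges. Its
companion \cite[Theorem~4.6]{IPT} compares the growth of $f$ at zero and at
infinity with the spectral radii of two linear operators. We give a simpler
proof of both.

Positive solutions of \eqref{eq} were obtained earlier by Webb and
Infante~\cite{WI}, and eigenvalue criteria for positive kernels by Webb and
Lan~\cite{WL}. Like these papers, \cite{IPT} rests on the fixed point index in
cones. For the eigenvalue criteria it also uses the Krein--Rutman Theorem and a
comparison theorem of Webb~\cite{Webb}, and it requires $dA$ and $dB$ to be
positive measures.

The principle behind these index computations is the compression--expansion
theorem of Krasnosel'ski\u\i{}~\cite{Kras} and Benjamin~\cite{Ben}; a recent
version for star convex sets, proved by means of the index, is due to Infante,
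Mascali and Rodr\'iguez-L\'opez~\cite{IMR}. It is known that theorems of this
kind can be reached without the index. Kwong~\cite{Kwong}, whose work is the
closest to ours, regarded a conical shell as a cylinder and derived the
compressive and the expansive forms from the Brouwer--Schauder Theorem; see
Feltrin~\cite{Fel} for further results on cylinders. Lois-Prados, Precup and
Rodr\'iguez-L\'opez~\cite{LPR} treated shells bounded by star convex sets,
handling compression by a method of Potter~\cite{Pot} and reducing expansion to
compression by a change of variable.

In Section~\ref{secmain} we prove the main theorem of~\cite{IPT}. The whole
topological argument consists in taking a fixed point of the map \eqref{Theta}
and inspecting its second component. We need no retraction or homeomorphism of
a shell, no extension of the operator and no homotopy. Compression and
expansion are not distinguished, because the argument never asks which of the
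two radii is the larger.

In Section~\ref{seceig} we deduce the eigenvalue criteria by iterating two
pointwise inequalities. No eigenfunction occurs, and the positivity of the
measures can be dropped.

In Section~\ref{secex} we apply the results to a Neumann BVP.

Several ingredients are borrowed. The cone $K_0$ is due to Infante and
Webb~\cite{IW}, the sets $V_\rho$ and the use of alternating radii to
Lan~\cite{Lan}, and the kernel $k_S$ to Webb and Infante~\cite{WI}. The
estimates in Lemma~\ref{lemgrowth} and Lemma~\ref{lemeig}(1) are condensed from
\cite{IPT,WL}. For nested sets, the statement of Lemma~\ref{lemkey} is a case
of the Krasnosel'ski\u\i{}--Benjamin theorem; our contribution is its proof.
There we follow \cite{Kwong} in working on a cylinder, and we truncate the
scalar variable as in the usual derivation of the Poincar\'e--Miranda Theorem
from that of Brouwer. Adding a multiple of a fixed element before normalizing
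is also a known device, see~\cite{Fel}.

\section{Nonzero solutions via Schauder's Theorem}\label{secmain}

We denote by $\|\cdot\|$ the maximum norm of $C[0,1]$, we identify real numbers
with constant functions, and we write $x^{\pm}=\max\{\pm x,0\}$. The following
hypotheses, which are those of~\cite{IPT}, are in force throughout.
\begin{enumerate}
\item[$(C_1)$] The kernel $k:[0,1]^2\to\mathbb R$ is measurable and, for each
$t_0\in[0,1]$, $k(t,s)\to k(t_0,s)$ as $t\to t_0$, for a.e.\ $s$.
\item[$(C_2)$] For some $[a,b]\subseteq[0,1]$, $\Phi\in L^\infty[0,1]$ and
$c_1\in(0,1]$, we have $|k(t,\cdot)|\le\Phi$ a.e.\ for each $t\in[0,1]$, and
$k(t,\cdot)\ge c_1\Phi$ a.e.\ for each $t\in[a,b]$.
\item[$(C_3)$] $g\ge0$ a.e., $g\Phi\in L^1[0,1]$ and
$\int_a^b\Phi(s)g(s)\,ds>0$.
\item[$(C_4)$] The function $f:[0,1]\times\mathbb R\to[0,\infty)$ is measurable
in $t$ for each $x$ and continuous in $x$ for a.e.\ $t$. To each $\rho>0$ there
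corresponds $\phi_\rho\in L^\infty[0,1]$ with $f(t,x)\le\phi_\rho(t)$ for a.e.\
$t$ and all $|x|\le\rho$.
\item[$(C_5)$] $A$ and $B$ have bounded variation, and the functions
$\KA(s):=\int_0^1k(t,s)\,dA(t)$ and $\KB(s):=\int_0^1k(t,s)\,dB(t)$ are
non-negative a.e.
\item[$(C_6)$] $\gamma\in C[0,1]$, $0\le\alpha[\gamma]<1$, $\beta[\gamma]\ge0$,
and $\gamma\ge c_2\|\gamma\|$ on $[a,b]$ for some $c_2\in(0,1]$.
\item[$(C_7)$] $\delta\in C[0,1]$, $0\le\beta[\delta]<1$, $\alpha[\delta]\ge0$,
and $\delta\ge c_3\|\delta\|$ on $[a,b]$ for some $c_3\in(0,1]$.
\item[$(C_8)$] $D:=(1-\alpha[\gamma])(1-\beta[\delta])
-\alpha[\delta]\beta[\gamma]>0$.
\end{enumerate}
As is implicit in~\cite{IPT}, the measurability of $k$ is meant in a sense that
allows Fubini's Theorem for $dA(t)\,ds$ and $dB(t)\,ds$; Borel measurability is
enough.

Let $c:=\min\{c_1,c_2,c_3\}$ and $q(u):=\min_{t\in[a,b]}u(t)$, and consider
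\[
K_0:=\{u\in C[0,1]: q(u)\ge c\|u\|\},\qquad
K:=\{u\in K_0:\alpha[u]\ge0,\ \beta[u]\ge0\}.
\]
The set $K_0$ is stable under sums and non-negative multiples, and it contains
$1$, $\gamma$ and $\delta$. For $\rho>0$ we put
\[
K_\rho:=\{u\in K:\|u\|<\rho\},\qquad V_\rho:=\{u\in K:q(u)<\rho\},
\]
so that $K_\rho\subseteq V_\rho\subseteq K_{\rho/c}$.

We first remove the functionals from the equation. The non-negative functions
\[
p_1:=\frac{(1-\beta[\delta])\KA+\alpha[\delta]\KB}{D},\qquad
p_2:=\frac{\beta[\gamma]\KA+(1-\alpha[\gamma])\KB}{D}
\]
satisfy, by Cramer's rule,
\begin{equation}\label{cramer}
p_1=\alpha[\gamma]p_1+\alpha[\delta]p_2+\KA,\qquad
p_2=\beta[\gamma]p_1+\beta[\delta]p_2+\KB.
\end{equation}
We set
\[
k_S(t,s):=\gamma(t)p_1(s)+\delta(t)p_2(s)+k(t,s),\qquad
Su(t):=\int_0^1k_S(t,s)g(s)f(s,u(s))\,ds.
\]

\begin{lem}\label{lemS}
The operator $S$ maps $C[0,1]$ continuously into $K$ and sends bounded sets to
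relatively compact sets. Its fixed points solve \eqref{eq}.
\end{lem}

\begin{proof}
By $(C_2)$ and $(C_5)$ we have $|k_S(t,\cdot)|\le C\Phi$ a.e., with $C$
independent of $t$. By dominated convergence, $t\mapsto k_S(t,\cdot)g$ is
continuous from $[0,1]$ to $L^1[0,1]$. Hence, by $(C_4)$, the image of a
bounded set is bounded and equicontinuous, and so relatively compact. If
$u_n\to u$, dominated convergence also gives
$\|Su_n-Su\|\le C\int_0^1\Phi g\,|f(\cdot,u_n)-f(\cdot,u)|\to0$.

Fix $u$ and let $y:=g\,f(\cdot,u)\ge0$. Then $Su=x_1\gamma+x_2\delta+Fu$, where
$x_i:=\int_0^1p_iy\ge0$ and $Fu(t):=\int_0^1k(t,s)y(s)\,ds$. Since
$q(Fu)\ge c_1\int_0^1\Phi y\ge c\|Fu\|$, we have $Su\in K_0$. Multiplying
\eqref{cramer} by $y$ and integrating, we get $x_1=\alpha[Su]$ and
$x_2=\beta[Su]$. Thus $Su\in K$ and
\begin{equation}\label{SF}
Su=\gamma\,\alpha[Su]+\delta\,\beta[Su]+Fu,
\end{equation}
which is \eqref{eq} when $u=Su$.
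\end{proof}

\begin{defn}\label{deftype}
We say that a radius $\rho>0$ is
\begin{itemize}
\item \emph{of type $0$} if $u\ne Su+\sigma$ for all $u\in K_0$ with
$q(u)=\rho$ and all constants $\sigma\ge0$;
\item \emph{of type $1$} if $\theta u\ne Su$ for all $u\in K_0$ with
$\|u\|=\rho$ and all constants $\theta\ge1$.
\end{itemize}
\end{defn}

The only fixed point theorem that we use is the following one,
see~\cite{GD}.

\begin{schauder}
A continuous map of a nonempty closed convex subset of a Banach space into
itself, with relatively compact range, has a fixed point.
\end{schauder}

The next Lemma is the core of the proof. Note that no relation between $r$ and
$R$ is assumed.

\begin{lem}\label{lemkey}
If $r$ is of type $0$ and $R$ is of type $1$, then $S$ has a fixed point that
belongs to exactly one of the sets $V_r$ and $K_R$.
\end{lem}

\begin{proof}
The set $W:=\{v\in C[0,1]: q(v)\ge1,\ \|v\|\le1/c\}$ is closed and convex, and
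$1\in W\subseteq K_0$. For $(v,\tau)\in W\times[0,1]$ we put
\[
\lambda:=(1-\tau)\,r+\tau\,\frac{R}{\|v\|},\qquad u:=\lambda v,\qquad
\xi:=q(Su)-\lambda,
\]
and we define
\begin{equation}\label{Theta}
\Theta(v,\tau):=\Bigl(\frac{Su+\xi^-}{\lambda+\xi^+},\
\min\{1,(\tau+\xi)^+\}\Bigr).
\end{equation}
We have $Su+\xi^-\in K_0$ and $q(Su+\xi^-)=\lambda+\xi^+$. Therefore the first
component of $\Theta$ is an element of $K_0$ at which $q$ equals $1$, and
$\Theta$ maps $W\times[0,1]$ into itself. Since
$\min\{r,cR\}\le\lambda\le\max\{r,R\}$, Lemma~\ref{lemS} shows that $\Theta$ is
continuous and has relatively compact range.

Let $(v,\tau)$ be a fixed point of $\Theta$. Then $q(v)=1$, so that $u\in K_0$
satisfies
\[
q(u)=\lambda\qquad\text{and}\qquad
\Bigl(1+\frac{\xi^+}{\lambda}\Bigr)u=Su+\xi^-.
\]
If $\tau=0$, the second component of \eqref{Theta} gives $\xi\le0$. Then
$u=Su+\xi^-$ with $q(u)=r$, which is excluded. If $\tau=1$, it gives $\xi\ge0$.
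Then $(1+\xi/\lambda)u=Su$ with $\|u\|=R$, which is excluded too. Hence
$0<\tau<1$, which forces $\xi=0$ and $u=Su\in K$.

Finally, dividing the definition of $\lambda$ by $\lambda$, we obtain
\[
1=(1-\tau)\,\frac{r}{q(u)}+\tau\,\frac{R}{\|u\|}.
\]
Neither fraction equals $1$, by Definition~\ref{deftype} with $\sigma=0$ and
$\theta=1$. Thus exactly one of them exceeds $1$.
\end{proof}

Multiplicity follows at once.

\begin{lem}\label{lemchain}
Let $\rho_1<\dots<\rho_{n+1}$ be of types
$\varepsilon_1,\dots,\varepsilon_{n+1}$ respectively. Suppose that, for
$i\le n$, we have $\varepsilon_{i+1}=1-\varepsilon_i$, and
$\rho_i/c<\rho_{i+1}$ whenever $\varepsilon_i=0$. Then \eqref{eq} has at least
$n$ nonzero solutions in $K$.
\end{lem}

\begin{proof}
Let $\Omega_i:=V_{\rho_i}$ if $\varepsilon_i=0$ and $\Omega_i:=K_{\rho_i}$ if
$\varepsilon_i=1$. Then $0\in\Omega_1\subseteq\dots\subseteq\Omega_{n+1}$, and
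Lemma~\ref{lemkey} provides a solution in each of the $n$ disjoint sets
$\Omega_{i+1}\setminus\Omega_i$.
\end{proof}

It remains to recognize the two types from the growth of $f$. Let
\[
f^{-\rho,\rho}:=\esssup_{t\in[0,1]}\ \max_{|x|\le\rho}\frac{f(t,x)}{\rho},
\qquad
f_{\rho,\rho/c}:=\essinf_{t\in[a,b]}\ \min_{\rho\le x\le\rho/c}
\frac{f(t,x)}{\rho}.
\]
Once the terms in $\gamma$ and in $\delta$ are collected, the two growth
conditions of~\cite{IPT} read
\begin{gather}
f^{-\rho,\rho}\sup_{t\in[0,1]}\Bigl\{|\gamma(t)|\int_0^1p_1g
+|\delta(t)|\int_0^1p_2g+\max_{\pm}\int_0^1k^{\pm}(t,\cdot)g\Bigr\}<1,
\tag{$\mathrm I^1_\rho$}\\
f_{\rho,\rho/c}\inf_{t\in[a,b]}\Bigl\{\gamma(t)\int_a^bp_1g
+\delta(t)\int_a^bp_2g+\int_a^bk(t,\cdot)g\Bigr\}>1.
\tag{$\mathrm I^0_\rho$}
\end{gather}
We also use the constants
\[
\frac1{m_S}:=\sup_{t\in[0,1]}\max_{\pm}\int_0^1k_S^{\pm}(t,s)g(s)\,ds,\qquad
\frac1{M_S}:=\inf_{t\in[a,b]}\int_a^bk_S(t,s)g(s)\,ds.
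\]
They are positive by $(C_3)$, since $k_S(t,\cdot)\ge c_1\Phi\ge0$ a.e.\ for
$t\in[a,b]$. Condition $(\mathrm I^0_\rho)$ says precisely that
$f_{\rho,\rho/c}>M_S$. Condition $(\mathrm I^1_\rho)$ implies
$f^{-\rho,\rho}<m_S$, because $k_S^\pm\le|\gamma|p_1+|\delta|p_2+k^\pm$.

\begin{lem}\label{lemgrowth}
If $f^{-\rho,\rho}<m_S$, then $\rho$ is of type $1$. If $f_{\rho,\rho/c}>M_S$,
then $\rho$ is of type $0$.
\end{lem}

\begin{proof}
In the first case let $\|u\|=\rho$. As $f\ge0$, we have, for $t\in[0,1]$,
\[
\pm Su(t)\le\int_0^1k_S^\pm(t,s)g(s)f(s,u(s))\,ds
\le\frac{\rho f^{-\rho,\rho}}{m_S}<\rho,
\]
so that $\|Su\|<\|u\|$. In the second case let $u\in K_0$ with $q(u)=\rho$.
Then $\rho\le u\le\rho/c$ on $[a,b]$ and, for $t\in[a,b]$,
\[
Su(t)\ge\int_a^bk_S(t,s)g(s)f(s,u(s))\,ds
\ge\frac{\rho f_{\rho,\rho/c}}{M_S}>\rho,
\]
so that $q(Su+\sigma)>q(u)$ for all $\sigma\ge0$.
\end{proof}

We can now prove \cite[Theorem~2.12]{IPT}.

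\begin{thm}\label{thmmain}
Consider the following conditions on positive numbers $\rho_i$.
\begin{enumerate}
\item[$(S_1)$] $(\mathrm I^0_{\rho_1})$, $(\mathrm I^1_{\rho_2})$, with
$\rho_1/c<\rho_2$.
\item[$(S_2)$] $(\mathrm I^1_{\rho_1})$, $(\mathrm I^0_{\rho_2})$, with
$\rho_1<\rho_2$.
\item[$(S_3)$] $(\mathrm I^0_{\rho_1})$, $(\mathrm I^1_{\rho_2})$,
$(\mathrm I^0_{\rho_3})$, with $\rho_1/c<\rho_2<\rho_3$.
\item[$(S_4)$] $(\mathrm I^1_{\rho_1})$, $(\mathrm I^0_{\rho_2})$,
$(\mathrm I^1_{\rho_3})$, with $\rho_1<\rho_2$ and $\rho_2/c<\rho_3$.
\item[$(S_5)$] $(\mathrm I^0_{\rho_1})$, $(\mathrm I^1_{\rho_2})$,
$(\mathrm I^0_{\rho_3})$, $(\mathrm I^1_{\rho_4})$, with
$\rho_1/c<\rho_2<\rho_3$ and $\rho_3/c<\rho_4$.
\item[$(S_6)$] $(\mathrm I^1_{\rho_1})$, $(\mathrm I^0_{\rho_2})$,
$(\mathrm I^1_{\rho_3})$, $(\mathrm I^0_{\rho_4})$, with
$\rho_1<\rho_2$ and $\rho_2/c<\rho_3<\rho_4$.
\end{enumerate}
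The number of nonzero solutions of \eqref{eq} in $K$ is at least one under
$(S_1)$ or $(S_2)$, at least two under $(S_3)$ or $(S_4)$, and at least three
under $(S_5)$ or $(S_6)$.
\end{thm}

\begin{proof}
By Lemma~\ref{lemgrowth}, condition $(\mathrm I^\varepsilon_\rho)$ implies that
$\rho$ is of type $\varepsilon$. Apply Lemma~\ref{lemchain} with $n=1,2,3$.
\end{proof}

\section{Eigenvalue criteria without eigenfunctions}\label{seceig}

In this Section we still assume only $(C_1)$--$(C_8)$, so $dA$ and $dB$ may be
signed measures. Since $t\mapsto k_S(t,\cdot)g$ is continuous with values in
$L^1[0,1]$, the formulas
\[
Lu(t):=\int_0^1|k_S(t,s)|g(s)u(s)\,ds,\qquad
\tilde Lu(t):=\int_a^bk_S^+(t,s)g(s)u(s)\,ds
\]
define bounded, order preserving linear operators on $C[0,1]$. Any such
operator $\Lambda$ satisfies $\|\Lambda\|=\|\Lambda1\|$, and we write
\[
\mu(\Lambda):=\Bigl(\lim_{n\to\infty}\|\Lambda^n\|^{1/n}\Bigr)^{-1}
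\]
for the reciprocal of its spectral radius. Both $\mu(L)$ and $\mu(\tilde L)$
are finite, because $L^n1\ge\tilde L^n1\ge M_S^{-n}$ on $[a,b]$. We set
\begin{align*}
f^0&:=\limsup_{x\to0}\ \esssup_{t\in[0,1]}\frac{f(t,x)}{|x|},&
f_0&:=\liminf_{x\to0^+}\ \essinf_{t\in[a,b]}\frac{f(t,x)}{x},\\
f^\infty&:=\limsup_{|x|\to\infty}\ \esssup_{t\in[0,1]}\frac{f(t,x)}{|x|},&
f_\infty&:=\liminf_{x\to+\infty}\ \essinf_{t\in[a,b]}\frac{f(t,x)}{x}.
\end{align*}
In the bounds on $f$ that these limits provide, the exceptional set of values
of $t$ can be chosen independently of $x$: it suffices to consider rational $x$
and to use the continuity of $f(t,\cdot)$.

\begin{lem}\label{lemeig}
The following statements hold.
\begin{enumerate}
\item If $f^0<\mu(L)$, all sufficiently small radii are of type $1$. If
$f^\infty<\mu(L)$, so are all sufficiently large radii.
\item If $f_0>\mu(\tilde L)$, all sufficiently small radii are of type $0$. If
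$f_\infty>\mu(\tilde L)$, so are all sufficiently large radii.
\end{enumerate}
\end{lem}

\begin{proof}
In each of the four cases we fix $\nu$ strictly between the two quantities that
are compared.

(1) We have $f(t,x)\le\nu|x|+N$ for a.e.\ $t$ and all $|x|\le\rho$. In the
first case this holds with $N=0$ for small $\rho$; in the second it holds, by
$(C_4)$, for all $\rho$ and with $N$ independent of $\rho$. Suppose that
$\|u\|=\rho$ and $\theta u=Su$ with $\theta\ge1$. Then
$|u|\le\nu L|u|+N\,L1$ and, by iteration,
\[
|u|\le\nu^nL^n|u|+N\sum_{j=0}^{n-1}\nu^jL^{j+1}1.
\]
As $\nu<\mu(L)$, the series $\sum_j\nu^j\|L^j\|$ converges. Letting
$n\to\infty$ we get $\rho\le N\|L\|\sum_j\nu^j\|L^j\|$, which is false if $N=0$
or if $\rho$ is large.

(2) For small, respectively large, $\rho$ we have $f(t,x)\ge\nu x$ for a.e.\
$t\in[a,b]$ and all $x\in[\rho,\rho/c]$. It is enough to show that no
$u\in K_0$ with $q(u)=\rho$ satisfies $u\ge Su$ on $[a,b]$. For such a function
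we would have $u\ge\nu\tilde Lu$ on $[a,b]$. Now $v\le w$ on $[a,b]$ implies
$\tilde Lv\le\tilde Lw$ on $[0,1]$, so iteration gives
\[
\rho/c\ge u\ge\nu^n\tilde L^nu\ge\rho\,\nu^n\tilde L^n1\quad\text{on }[a,b].
\]
Applying $\tilde L$ once more, we obtain
$\|\tilde L^{n+1}\|=\|\tilde L^{n+1}1\|\le\|\tilde L\|/(c\,\nu^n)$ for all $n$.
Hence $\mu(\tilde L)\ge\nu$, contrary to the choice of $\nu$.
\end{proof}

The next result is \cite[Theorem~4.6]{IPT}, without the hypothesis that the
measures are positive.

\begin{thm}\label{thmeig}
Consider the following conditions, where $\rho,\rho_1,\rho_2$ are positive
numbers.
\begin{enumerate}
\item[$(H_1)$] $f^0<\mu(L)$, \ $f_\infty>\mu(\tilde L)$.
\item[$(H_2)$] $f_0>\mu(\tilde L)$, \ $f^\infty<\mu(L)$.
\item[$(Z_1)$] $f^0<\mu(L)$, \ $f_{\rho,\rho/c}>M_S$, \ $f^\infty<\mu(L)$.
\item[$(Z_2)$] $f_0>\mu(\tilde L)$, \ $f^{-\rho,\rho}<m_S$, \
$f_\infty>\mu(\tilde L)$.
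\item[$(T_1)$] $f_0>\mu(\tilde L)$, \ $f^{-\rho_1,\rho_1}<m_S$, \
$f_{\rho_2,\rho_2/c}>M_S$, \ $f^\infty<\mu(L)$, with $\rho_1<\rho_2$.
\item[$(T_2)$] $f^0<\mu(L)$, \ $f_{\rho_1,\rho_1/c}>M_S$, \
$f^{-\rho_2,\rho_2}<m_S$, \ $f_\infty>\mu(\tilde L)$, with $\rho_1<c\rho_2$.
\end{enumerate}
The number of nonzero solutions of \eqref{eq} in $K$ is at least one under
$(H_1)$ or $(H_2)$, at least two under $(Z_1)$ or $(Z_2)$, and at least three
under $(T_1)$ or $(T_2)$.
\end{thm}

\begin{proof}
In each line, Lemma~\ref{lemeig} turns the first condition into an arbitrarily
small radius and the last one into an arbitrarily large radius of known type.
Lemma~\ref{lemgrowth} gives the types of the intermediate radii. The types
alternate, so Lemma~\ref{lemchain} applies.
\end{proof}

\begin{rem}
The values of the index found in \cite[Theorem~4.5]{IPT} were not needed above,
but they can be read off from the proof of Lemma~\ref{lemeig}. Let $\rho$ be
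small or large, as appropriate, and let $u\in K$ with $\|u\|=\rho$. In case (1)
we have $\theta u\ne Su$ for $\theta\ge1$. In case (2), since
$c\rho\le q(u)\le\rho$, we have $u\ne Su+\sigma w$ for $\sigma\ge0$, where
$w:=\int_0^1k(\cdot,s)g(s)\,ds\in K\setminus\{0\}$. These are the standard
sufficient conditions for $i_K(S,K_\rho)=1$ and $i_K(S,K_\rho)=0$ respectively,
see~\cite{Amann}.

The operator $T:K\to K$ given by the right-hand side of \eqref{eq} has the same
index, by homotopy invariance. Indeed, if $u=\tau Tu+(1-\tau)Su$ with
$\tau\in[0,1]$, then \eqref{SF} shows that $z:=u-Su$ satisfies
$z=\tau(\gamma\alpha[z]+\delta\beta[z])$. Applying $\alpha$ and $\beta$ we get
a homogeneous linear system for $\alpha[z]$ and $\beta[z]$ with determinant at
least $D$. Hence $z=0$.
\end{rem}

\section{An example}\label{secex}

We close with a problem of Bonanno and Pizzimenti~\cite{BP}, also considered in
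\cite[Example~6.3]{IPT}. It shows how Lemma~\ref{lemkey} can be used with radii
that are close to each other.

\begin{exa}
For $\kappa>0$ consider the BVP
\begin{equation}\label{bvp}
-u''(t)+u(t)=\kappa\,te^{u(t)},\qquad u'(0)=u'(1)=0.
\end{equation}
This is \eqref{eq} with $\alpha=\beta=0$, $\gamma=\delta=0$, $g(s)=s$,
$f(t,x)=\kappa e^x$ and
\[
k(t,s)=\frac{\cosh(\min\{t,s\})\cosh(1-\max\{t,s\})}{\sinh1}.
\]
We take $[a,b]=[0,1]$, $\Phi(s)=k(s,s)$ and $c=1/\cosh1$. The function
\[
\int_0^1k(t,s)\,s\,ds=t+\frac{\cosh(1-t)-\cosh t}{\sinh1}
\]
is increasing, whence $m_S=(e+1)/2$ and $M_S=(e+1)/(e-1)$. Moreover
$f^{-\rho,\rho}=f_{\rho,\rho/c}=\kappa e^\rho/\rho$ and $f_0=f_\infty=\infty$.
By $(Z_2)$ with $\rho=1$, the BVP~\eqref{bvp} has two positive solutions
whenever $\kappa<(e+1)/(2e)$.

Now let $\kappa=1/4$. By Lemma~\ref{lemgrowth}, the radius $0.13$ is of type
$0$ and every radius in $[0.16,1]$ is of type $1$. Although $0.13/c>0.16$,
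Lemma~\ref{lemkey} gives a solution $u$ in exactly one of $V_{0.13}$ and
$K_{0.16}$. In either case $\|u\|<1$, and $\|u\|$ cannot be a radius of
type~$1$. Therefore $u\in K_{0.16}\setminus V_{0.13}$, that is,
\[
0.13\le u(t)<0.16\quad\text{for } t\in[0,1].
\]
The lower bound stated in~\cite{IPT} is $0.064$.
\end{exa}

\end{document}
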